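\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathscr R^{\perp}}
\newcommand{\Bpq}{\dot B^{2/p}_{p,q}}
\newcommand{\Binf}{\dot B^{0}_{\infty,\infty}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Analyticity of the Critical Quasi-Geostrophic Equation:\\ Large Data and the Exact Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
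\noindent
For the critical quasi-geostrophic equation on the plane we prove the Gevrey estimate
\[
\sup_{t>0}\|e^{\alpha t\Lambda}\theta(t)\|_{\mathcal L}<\infty,
\]
with some $\alpha>0$, for data of any size in $\mathcal L=\Bpq$, $p,q<\infty$, or in $\mathcal L=L^\infty$. Every $\alpha<1$ is allowed if the data are small in $\Binf$, but $\alpha=1$ fails for arbitrarily small smooth data. More precisely, for generic smooth data the radius of analyticity equals $t-\frac12\sigma t^2+O(t^3)$ as $t\to0$, where $\sigma$ is the largest strain rate of the initial velocity, and it equals $t+o(t)$ as $t\to\infty$.
\end{abstract}

\section{Introduction and statement of main results}

We consider the critical dissipative quasi-geostrophic equation on $\R^2$,
\begin{equation}\label{qg}
\theta_t+v\cdot\nabla\theta+\Lambda\theta=0,\qquad v=\Rp\theta=(-\mathscr R_2\theta,\mathscr R_1\theta),\qquad \theta(0)=\theta_0,
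\end{equation}
where $\theta$ is real, $\Lambda=\sqrt{-\Delta}$ and $\mathscr R_l=\partial_l\Lambda^{-1}$. It models the surface temperature of a rotating stratified fluid \cite{CMT}. The equation is preserved by $\theta\mapsto\theta(\lambda t,\lambda x)$. Hence $L^\infty$, $\dot H^1$ and $\Bpq$ are critical spaces, and all of them are contained in $\Binf$. Smooth solutions are global \cite{CV,KNV}. Global well-posedness is known in $H^1$ \cite{DD}, in $\dot B^0_{\infty,1}$ \cite{AH}, and in inhomogeneous critical Besov spaces \cite{DL,WZ}.

Bae, Biswas and Tadmor \cite{BBT} studied \eqref{qg} by the Gevrey method of Foias and Temam \cite{FT}. Let $\Lambda_1$ have the symbol $|\xi_1|+|\xi_2|$, and let
\[
E_{p,q}=\tilde L^\infty(0,\infty;\Bpq)\cap\tilde L^1(0,\infty;\dot B^{2/p+1}_{p,q}).
\]
Their theorem states that $e^{\frac14t\Lambda_1}\theta\in E_{p,q}$ for $\theta_0\in\Bpq$, provided that
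\begin{equation}\label{old}
\|\theta_0\|_{L^\infty}+\|v_0\|_{L^\infty}+\|\theta_0\|_{\dot H^1}\quad\text{is small.}
\end{equation}
We remove \eqref{old}, find the exact range of exponents for small data, and compute the radius of analyticity of generic solutions for short and long times. The subcritical equation, which is also studied in \cite{BBT}, is not treated here.

The first idea is to avoid the operator $e^{\alpha t\Lambda}$, which destroys the transport structure. We use instead the complex translations of Gruji\'c and Kukavica \cite{GK}. For $y\in\R^2$ and $D=-i\nabla$, the function $\Theta=e^{ty\cdot D}\theta=\theta(t,x-ity)$ solves
\begin{equation}\label{shift}
\Theta_t+V\cdot\nabla\Theta+(\Lambda-y\cdot D)\Theta=0,\qquad V=\Rp\Theta .
\end{equation}
This equation is dissipative for $|y|<1$. The real part of $V$ may be unbounded, but it generates a measure preserving flow. The imaginary part is bounded by the $\Binf$ norm of the data. The second idea concerns upper bounds for the radius. We obtain them from a lower bound for wave packets in the \emph{adjoint} linearized equation.

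\subsection{Gevrey estimates in critical spaces}

The meaning of a solution for data without decay is given in Section \ref{sec2}. The solutions in Theorems \ref{small}--\ref{bounded} are limits of smooth solutions. They are the classical solutions when $\theta_0\in H^6$. We make no claim of uniqueness for rough data.

\subsubsection{Small data}

\begin{theorem}[Analyticity, small data]\label{small}
For every $0<\alpha<1$ there are $\epsilon_\alpha,C_\alpha>0$ with the following property. If $1\le p,q\le\infty$, $\theta_0\in\Bpq$ and $\|\theta_0\|_{\Binf}\le\epsilon_\alpha$, then \eqref{qg} has a global solution with
\[
\|e^{\alpha t\Lambda}\theta\|_{E_{p,q}}+\|e^{\frac{\alpha}{\sqrt2}t\Lambda_1}\theta\|_{E_{p,q}}\le C_\alpha\|\theta_0\|_{\Bpq}.
\]
\end{theorem}

Each of the three norms in \eqref{old} alone controls $\|\theta_0\|_{\Binf}$. The constant $\frac14$ of \cite{BBT} is replaced by any number below $1/\sqrt2$.

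\subsubsection{Large data}

\begin{theorem}[Analyticity, large data]\label{large}
Let $1\le p,q<\infty$. For every $\theta_0\in\Bpq$ there is a global solution with the following property. For each $0<\alpha<1$ there are $\tau,T_1>0$ such that
\[
e^{\alpha\ell(t)\Lambda}\theta\in E_{p,q},\qquad \ell(t)=\max\{\min(t,\tau),\,t-T_1\}.
\]
In particular, $e^{\alpha_0t\Lambda}\theta\in E_{p,q}$ with $\alpha_0=\alpha\tau/(T_1+\tau)>0$.
\end{theorem}

The space is homogeneous, so $\theta_0$ need not belong to any Lebesgue space. For bounded data the exponent depends only on the norm, and no continuity is needed.

\begin{theorem}[Analyticity, bounded data]\label{bounded}
For every $M>0$ there is $\alpha>0$ such that each $\theta_0$ with $\|\theta_0\|_{L^\infty}\le M$ has a global solution with
$\sup_{t>0}\|e^{\alpha t\Lambda}\theta(t)\|_{L^\infty}\le CM$. Here $C$ is an absolute constant.
\end{theorem}

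\begin{corollary}
The solution of Theorem \ref{large} satisfies $t^k\|\nabla^k\theta(t)\|_{\Bpq}\to0$ as $t\to\infty$, for every integer $k\ge0$.
\end{corollary}

Indeed, $t^k\|\nabla^k\Delta_j\theta(t)\|_{L^p}\lesssim(2^jt)^ke^{-c2^jt}\|\Delta_je^{\alpha_0t\Lambda}\theta(t)\|_{L^p}$, and dominated convergence applies in $\ell^q$.

\begin{remark}
(1) Iwabuchi \cite{Iw} proved analyticity in space and time, and decay of derivatives, for large data in $L^1\cap B^0_{\infty,\infty}$ with $\|\Delta_j\theta_0\|_{L^\infty}\to0$ as $j\to\infty$. Our theorems require no integrability, and they give Gevrey bounds that are uniform in time, with an optimal rate.\\
(2) For the dissipation $\Lambda^\gamma$ with $\gamma<1$, Li \cite{Li}, improving \cite{BMS}, proved local in time bounds for $e^{\alpha t\Lambda^\gamma}\theta$. He allows any $\alpha<1$ in $H^{2-\gamma}$, and takes $\alpha=\frac12$ in Besov spaces with $p,q<\infty$. As he points out, the lower bound for $|\xi|^\gamma+|\eta|^\gamma-|\xi+\eta|^\gamma$ behind his multiplier estimates is lost at $\gamma=1$.
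\end{remark}

\subsection{The radius of analyticity}

For $\theta_0\in H^6$ and the corresponding classical solution, set
\[
\rho(t)=\sup\{R\ge0:\ e^{R\Lambda}\theta(t)\in L^2\},\qquad
\sigma=\max_{x\in\R^2,\ |\omega|=1}\ \omega\cdot\nabla v_0(x)\,\omega .
\]
We have $\sigma>0$ unless $\theta_0=0$, because a divergence free field with $\sigma=0$ is a rigid motion.

\subsubsection{Lower bounds}

\begin{theorem}[Lower bounds]\label{lower}
For every $M>0$ there are $T_*,C>0$ such that, if $\|\theta_0\|_{H^6}<M$, then
\[
\rho(t)\ge t-\tfrac12\sigma t^2-Ct^3\quad(0<t<T_*),\qquad \liminf_{t\to\infty}\rho(t)/t\ge1 .
\]
\end{theorem}

\subsubsection{Exact asymptotics}

Matching upper bounds cannot hold for all data, since $\theta_0$ may be analytic. They do hold for generic data. We write $H^\infty$ for the Fr\'echet space $\bigcap_kH^k$.

\begin{theorem}[Exact radius]\label{exact}
Let $6\le m\le\infty$. There is a dense $G_\delta$ set $\mathcal G\subset H^m$ such that, for $\theta_0\in\mathcal G$ with $\|\theta_0\|_{H^6}<M$, the radius $\rho(t)$ is finite for all $t>0$ and
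\[
\big|\rho(t)-t+\tfrac12\sigma t^2\big|\le Ct^3\quad(0<t<T_*),\qquad \lim_{t\to\infty}\rho(t)/t=1 .
\]
The constants $T_*$ and $C$ depend only on $M$. Moreover, for $\theta_0\in\mathcal G$,
\begin{equation}\label{fail}
e^{t\Lambda}\theta\notin L^\infty(0,T;\Binf)\quad\text{for every }T>0 .
\end{equation}
\end{theorem}

The set $\mathcal G$ contains arbitrarily small data, and $H^6\subset\Bpq\subset\Binf$ for $p\ge2$. Thus the estimate of Theorem \ref{small} is false at $\alpha=1$, although $e^{t\Lambda}\theta=\theta_0$ for the linear equation.

\begin{remark}
Refined lower bounds for the radius are known for Navier--Stokes type systems \cite{HS,CGZ,LZ}, and \cite{HS} shows by an example that its large time bounds are optimal. Chen, Li, Nguyen and Zhang \cite{CLNZ} recently obtained upper bounds, at a prescribed time, for special solutions of model equations. One of these is a subcritical quasi-geostrophic equation projected on a sparse set of frequencies. We know of no earlier two-sided asymptotics for the radius of generic solutions of \eqref{qg}.
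\end{remark}

\section{Notations: Littlewood-Paley decomposition and linear estimates}\label{sec2}

We write $\|\cdot\|_p$ for the $L^p$ norm, $\la\cdot,\cdot\ra$ for the $L^2$ product, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. The Fourier transform is normalized so that $\widehat{fg}=\hat f*\hat g$. Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_j=\chi(2^{-j}D)$, $\Delta_j=S_j-S_{j-1}$ and
\[
\|f\|_{\dot B^s_{p,q}}=\big\|2^{js}\|\Delta_jf\|_p\big\|_{\ell^q(\mathbb Z)},\qquad
\|f\|_{\tilde L^r(I;\dot B^s_{p,q})}=\big\|2^{js}\|\Delta_jf\|_{L^r(I;L^p)}\big\|_{\ell^q(\mathbb Z)} .
\]
Elements of $\Bpq\subset\Binf$ are realized as distributions of the form
\[
f=c+\sum_{j\le0}\big(\Delta_jf-\Delta_jf(0)\big)+\sum_{j>0}\Delta_jf,\qquad c=S_0f(0),
\]
and $e^{a\Lambda}f$ means $f+\sum_j(e^{a\Lambda}-1)\Delta_jf$. Recall that $e^{-a\Lambda}$ is a contraction on every $L^p$ for $a\ge0$, and that $\dot B^{2/p}_{p,\infty}\subset BMO$ for $p<\infty$.

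The relations $\Delta_jv_0=\Rp\Delta_j\theta_0$ determine $v_0$ up to a constant. We fix any choice, and take the usual one if $\theta_0\in L^2$. A \emph{solution} is a pair $\theta,v\in L^2_{loc}([0,\infty);L^2(\la x\ra^{-3}dx))$ such that $\Delta_jv=\Rp\Delta_j\theta$ for all $j$ and
\begin{equation}\label{weak}
\theta_t+\nabla\cdot(v\theta)+\Lambda\theta=0,\qquad v_t+\Rp\nabla\cdot(v\theta)+\Lambda v=0
\end{equation}
in distributions, with data $(\theta_0,v_0)$. This makes sense because $\Lambda$ and $\mathscr R_k\partial_l$ map Schwartz functions to functions that are $O(\la x\ra^{-3})$. The second equation only serves to fix the additive constant in $v(t)$.

For $\theta_0\in H^m$, $m\ge6$, there is a unique global classical solution in $C([0,\infty);H^m)$ \cite{CV,DD}. We call it \emph{smooth} if $m=\infty$. We use three standard consequences of the energy method.
\begin{enumerate}
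\item[(1)] Two classical solutions satisfy $\|\theta(t)-\tilde\theta(t)\|_2\le\|\theta_0-\tilde\theta_0\|_2\exp\int_0^t\|\nabla\theta\|_\infty$.
\item[(2)] The solution map is continuous from $H^6$ to $C([0,T];H^3)$.
\item[(3)] For $\theta_0,w_0\in H^\infty$, the solution with data $\theta_0+\lambda w_0$ is a $C^\infty$ function of $\lambda$ with values in $C([0,T];L^2)$. Its first derivative solves the linearized equation.
\end{enumerate}

Following Tao \cite{Tao}, we call a positive sequence $(e_j)$ an \emph{envelope} if $e_k\le2^{|j-k|/2}e_j$ for all $j,k$. Any nonzero sequence $c_j\ge0$ in $\ell^q$ lies below the envelope $\sum_k2^{-|j-k|/2}c_k$, which has a comparable $\ell^q$ norm.

\begin{lemma}\label{mult}
Let $0<\alpha<1$, $|y|\le\alpha$, $\nu\ge0$, $1\le p\le\infty$, and let $f$ have spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$. The following bounds hold for $t\ge0$, with constants that depend only on $\alpha$.

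(1) If $2^jt\le1$, then $\|(1-e^{ty\cdot D})f\|_p+\|(1-e^{-t\Lambda})f\|_p\lesssim2^jt\|f\|_p$.

(2) Let $L=\Lambda-y\cdot D-\nu\Delta$. Then $\|e^{-tL}f\|_p\lesssim e^{-c2^jt}\|f\|_p$, and the kernel $\cK$ of $\Delta_je^{-tL}$ satisfies
\[
\|\cK\|_1+2^j\||x|\cK\|_1+2^{-j}\|\nabla\cK\|_1\lesssim e^{-c2^jt}.
\]

(3) $\|e^{\alpha t\Lambda}f\|_p+\|e^{\frac\alpha{\sqrt2}t\Lambda_1}f\|_p\lesssim\sup_{|z|\le(1+\alpha)/2}\|e^{tz\cdot D}f\|_p$.
\end{lemma}

\pf Rescale to $j=0$. For a symbol supported in a fixed annulus, the weighted $L^1$ norms of the kernel are bounded by finitely many derivatives of the symbol. This gives (1). It also gives (2), since $|\xi|-y\cdot\xi\ge(1-\alpha)|\xi|$.

For (3), choose a finite smooth partition of unity $\chi_l(\xi/|\xi|)$ and vectors $z_l$ of length $(1+\alpha)/2$ such that $z_l\cdot\xi\ge\frac{1+3\alpha}4|\xi|$ on the support of $\chi_l$. On the annulus, the symbols $\chi_le^{t(\alpha|\xi|-z_l\cdot\xi)}$ have derivatives bounded uniformly in $t$. For $\Lambda_1$, write $e^{a|\xi_k|}=e^{a\xi_k}+e^{-a\xi_k}-e^{-a|\xi_k|}$ for $k=1,2$. The last term is the symbol of a one-dimensional Poisson kernel. \epf

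The next lemma collects the maximum principle of \cite{CC} and Theorems 1 and 2 of Caffarelli and Vasseur \cite{CV}, after scaling and interpolation.

\begin{lemma}[\cite{CC,CV}]\label{cv}
Let $b$ be a real divergence free field that is bounded with all its spatial derivatives. Let $P_{t,s}$ be the solution operator of $f_t+b\cdot\nabla f+\Lambda f=0$. For $f\in H^\infty$ and $2\le r\le\infty$,
\[
\|P_{t,s}f\|_r\le\|f\|_r,\qquad\|P_{t,s}f\|_\infty\le C(t-s)^{-2/r}\|f\|_r,
\]
with $C$ independent of $b$. If $\|b\|_{BMO}\le M$ on $[s,t]$, there are $\delta\in(0,\frac14]$ and $C_M$, depending only on $M$, such that $\|P_{t,s}f\|_{\dot C^\delta}\le C_M(t-s)^{-\delta-2/r}\|f\|_r$.
\end{lemma}

\section{Proof of Theorem \ref{small}, Theorem \ref{large} and Theorem \ref{bounded}}

All three theorems follow from one a priori estimate. For $0<T\le\infty$ define
\[
\mu_j=\max\{1,(2^jT)^{-1/2}\},\qquad [f]_T=\sup_j\mu_j^{-1}\|\Delta_jf\|_\infty .
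\]
The sequence $(\mu_j)$ is a nonincreasing envelope, and
\begin{equation}\label{holder}
[f]_T\le[f]_\infty=\|f\|_{\Binf},\qquad [f]_T\lesssim T^\delta\|f\|_{\dot C^\delta}\quad(0<\delta\le\tfrac12).
\end{equation}

\begin{proposition}\label{key}
For $0<\alpha<1$ there are $\epsilon,C>0$ with the following property. Let $\theta$ be a smooth solution with $[\theta_0]_T\le\epsilon$. Let $1\le p\le\infty$, $0\le s\le2$, and let $(e_j)$ be an envelope with $2^{js}\|\Delta_j\theta_0\|_p\le e_j$. Then
\begin{equation}\label{keyest}
2^{js}\|\Delta_je^{\alpha t\Lambda}\theta(t)\|_p\le Ce_j(1+2^jt)^{-2}\qquad(j\in\mathbb Z,\ 0\le t\le T).
\end{equation}
The same holds with $\Lambda_1/\sqrt2$ in place of $\Lambda$.
\end{proposition}

\subsection{Proof of Proposition \ref{key}}

Since $\alpha<1$ is arbitrary, Lemma \ref{mult}(3) shows that it suffices to prove \eqref{keyest} with $e^{ty\cdot D}$ in place of $e^{\alpha t\Lambda}$, uniformly in $|y|\le\alpha$. We fix $y$ and assume $\theta_0\neq0$.

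\subsubsection{Regularization}

Let $\theta^\nu$ solve \eqref{qg} with the dissipation $\Lambda-\nu\Delta$, $\nu>0$. The weight $e^{t|y\cdot\xi|}$ is submultiplicative, so the norms $\|e^{t|y\cdot D|}f\|_{H^k}$, $k\ge2$, obey the usual tame product estimates. Also
\[
|\xi|e^{t(|y\cdot\xi|-|\xi|-\nu|\xi|^2)}\le(\nu t)^{-1/2}.
\]
The contraction principle gives a real solution with $e^{t|y\cdot D|}\theta^\nu\in C([0,T^\nu);H^\infty)$. If the maximal time $T^\nu$ is finite, the weighted $H^2$ norm blows up there. Since $\theta^\nu$ is real, this norm is comparable to $\|\Theta\|_{H^2}$, where $\Theta=e^{ty\cdot D}\theta^\nu$. The operator $e^{ty\cdot D}$ preserves products, so
\[
\Theta_t+V\cdot\nabla\Theta+L\Theta=0,\qquad V=\Rp\Theta .
\]
For $t\le T$, $t<T^\nu$, put $a_j=\|\Delta_j\Theta\|_p$, $m_j=\|\Delta_j\Theta\|_\infty$ and
\[
X(t)=\sup_{j,\ t'\le t}\mu_j^{-1}(1+2^jt')^2m_j(t'),\qquad
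Y(t)=\sup_{j,\ t'\le t}e_j^{-1}2^{js}(1+2^jt')^2a_j(t').
\]
The function $X$ is continuous, and $X(0)=[\theta_0]_T$. The function $Y$ is finite. Indeed, Lemma \ref{mult}(2) handles $e^{-tL}\theta_0$. All derivatives of $V\Theta$ lie in $L^1\cap L^\infty$, so the $j$-th block of the Duhamel term is $O(\min(2^j,2^{-5j}))$ in $L^p$, while $e_j\ge2^{-|j|/2}e_0$. From now on the constants depend only on $\alpha$.

\subsubsection{Estimation of a dyadic block}

Fix $t$ and $j$. For $0\le t'\le t$ let $\cK$ be the kernel of $\Delta_je^{-(t-t')L}$, and set
\[
h(t')=\cK*\Theta(t'),\qquad b=\operatorname{Re}S_{j-4}V,\qquad\tilde\Theta_k=\sum_{|l-k|\le2}\Delta_l\Theta .
\]
Then $\partial_{t'}h=-\cK*(V\cdot\nabla\Theta)$. Taking the spectral supports into account, we get
\begin{align*}
(\partial_{t'}+b\cdot\nabla)h={}&[b\cdot\nabla,\cK*]\tilde\Theta_j-i\cK*(S_{j-4}\operatorname{Im}V\cdot\nabla\tilde\Theta_j)\\
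&-\sum_{|k-j|\le3}\cK*(\Delta_kV\cdot\nabla S_{j+8}\Theta)-\sum_{k\ge j+4}\nabla\cdot\cK*(\Delta_kV\,\tilde\Theta_k).
\end{align*}
The commutator is bounded in $L^p$ by $\||x|\cK\|_1\|\nabla b\|_\infty\|\nabla\tilde\Theta_j\|_p$. The field $b$ is real and divergence free, so its flow preserves all $L^p$ norms. We integrate along this flow and use Lemma \ref{mult}(2). Since $h(t)=\Delta_j\Theta(t)$, we obtain
\begin{equation}\label{block}
a_j(t)\lesssim e^{-c2^jt}a_j(0)+\int_0^te^{-c2^j(t-t')}N_j(t')\,dt',
\end{equation}
where
\[
N_j=\Big(2^j\|\operatorname{Im}V\|_\infty+\sum_{k\le j+8}2^km_k\Big)\sum_{|k-j|\le3}a_k+2^j\sum_{k\ge j+4}a_k\sum_{|l-k|\le2}m_l .
\]

\subsubsection{Estimation of $N_j$}

Let $0<t'\le t$, $X=X(t)$ and $Y=Y(t)$. The field $e^{-t'y\cdot D}\Delta_kV$ is real. Hence, if $2^kt'\le1$, Lemma \ref{mult}(1) gives
\[
\|\operatorname{Im}\Delta_kV\|_\infty\lesssim2^kt'\mu_kX\le(2^kt')^{1/2}X .
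\]
If $2^kt'>1$, then $\mu_k=1$ and $\|\Delta_kV\|_\infty\lesssim(2^kt')^{-2}X$. Summing over $k$, we find $\|\operatorname{Im}V\|_\infty\lesssim X$. Next, $\sum_{k\le j+8}2^km_k\lesssim2^j\mu_jX$, because $(\mu_k)$ is an envelope. Finally, since $s\ge0$, the last term of $2^{js}N_j$ is at most a constant times
\[
XYe_j\mu_j2^j\sum_{k>j}2^{(k-j)/2}(1+2^kt')^{-4}\lesssim XYe_j\mu_j2^j(2^jt')^{-1/2}(1+2^jt')^{-2}.
\]
Altogether,
\[
2^{js}N_j(t')\lesssim XYe_j\mu_j2^j\big(1+(2^jt')^{-1/2}\big)(1+2^jt')^{-2}.
\]
We insert this in \eqref{block} and use
\[
\int_0^\lambda e^{-c(\lambda-u)}(1+u^{-1/2})(1+u)^{-2}\,du\lesssim\min(1,\lambda^{1/2})(1+\lambda)^{-2}
\]
with $\lambda=2^jt$. Since $\mu_j\min(1,(2^jt)^{1/2})\le1$ for $t\le T$, the result is
\begin{equation}\label{boot}
Y\le C+CXY .
\end{equation}

The choice $p=\infty$, $s=0$, $e_j=[\theta_0]_T\mu_j$ turns \eqref{boot} into $X\le C[\theta_0]_T+CX^2$. If $\epsilon$ is small, continuity gives $X\le2C\epsilon$. Then \eqref{boot} gives $Y\le2C$ for all admissible $p$, $s$ and $(e_j)$. The cases $p=2$, $s=0,2$ show that $\|\Theta(t)\|_{H^2}\lesssim\|\theta_0\|_{H^2}$, so there is no blow-up up to time $T$. An $L^2$ estimate for $\theta^\nu-\theta$ gives $\|\theta^\nu(t)-\theta(t)\|_2=O(\nu)$. The bound on each block passes to the limit by Fatou's lemma. \epf

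\subsection{Passage to rough data and proof of Theorem \ref{small}}\label{limit}

Let $\theta_0\in\Bpq$ be nonconstant, and let $e_j=\sum_k2^{-|j-k|/2}2^{2k/p}\|\Delta_k\theta_0\|_p$. Take a real Schwartz function $\phi$ with $\phi(0)=1$ and with spectrum in the unit ball. For $n\ge2$, let $\theta^n$ be the smooth solution with the Schwartz datum
\[
\theta_0^n=\phi(4^{-n}x)\,(S_n-S_{-n})\theta_0 .
\]
Only the blocks $\Delta_k\theta_0$ with $|k-j|\le2$ contribute to $\Delta_j\theta_0^n$. Therefore
\begin{equation}\label{approx}
\|\Delta_j\theta^n_0\|_\infty\lesssim2^{2j/p}\|\Delta_j\theta_0^n\|_p\lesssim e_j,\qquad
\|\theta_0^n\|_{\Binf}\lesssim\|\theta_0\|_{\Binf},\qquad\|\theta_0^n\|_\infty\lesssim\|\theta_0\|_\infty,
\end{equation}
and each block of $(\theta_0^n,v_0^n)$ converges locally uniformly to that of $(\theta_0,v_0)$.

\begin{lemma}\label{compact}
Suppose that $\|\Delta_j\theta^n(t)\|_\infty\le K(1+2^jt)^{-2}$ for all $n,j,t$. Then there is a global solution with data $(\theta_0,v_0)$ that inherits every bound on $\|\Delta_je^{a\Lambda}\theta^n(t)\|_p$ or $\|\Delta_je^{a\Lambda_1}\theta^n(t)\|_p$ which is uniform in $n$. If $\theta_0\in L^\infty$, then $\|\theta(t)\|_\infty\lesssim\|\theta_0\|_\infty$. If $\theta_0\in H^6$, it is the classical solution.
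\end{lemma}

\pf The system \eqref{weak} and the norms of the blocks are unchanged when $(\theta^n,v^n)$ is replaced by
\[
\big(\theta^n(t,x-c_nt)+c_n',\ v^n(t,x-c_nt)+c_n\big).
\]
Choose the constants so that $\theta_*(t)=S_0\theta^n(t,0)$ and $v_*(t)=S_0v^n(t,0)$ start from $S_0\theta_0(0)$ and $S_0v_0(0)$. The data then converge in $\mathscr S'$. Summing the blocks gives, uniformly in $n$,
\[
|\theta^n-\theta_*|+|v^n-v_*|\lesssim\log(2+|x|+1/t),\qquad|\nabla\theta^n|+|\nabla v^n|\lesssim1/t .
\]
Apply $S_0$ to \eqref{weak} at $x=0$, and write the nonlinear term as $\nabla\cdot(v^n(\theta^n-\theta_*))$. We get
\[
|\theta_*'|+|v_*'|\lesssim(1+|v_*|)\log^2(2+1/t).
\]
By Gronwall's lemma, $|\theta^n|+|v^n|\lesssim\log(2+|x|+1/t)$ on bounded time intervals. The equations and the gradient bound give local equicontinuity for $t>0$. Hence a subsequence converges locally uniformly in $(0,\infty)\times\R^2$. Dominated convergence passes to the limit in \eqref{weak} and in each block, and Fatou's lemma gives the bounds.

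If $\theta_0\in L^\infty$, then $|c_n'|\lesssim\|\theta_0\|_\infty$, and we use the maximum principle. If $\theta_0\in H^6$, then $\theta_0^n\to\theta_0$ in $L^2$ and $c_n,c_n'\to0$, and we use the $L^2$ stability of classical solutions. \epf

To prove Theorem \ref{small}, apply Proposition \ref{key} to $\theta^n$ with $T=\infty$ and $s=2/p$. This is allowed by \eqref{approx} if $\epsilon_\alpha$ is small. Lemma \ref{compact} gives a solution that satisfies \eqref{keyest}. Since $\int_0^\infty2^j(1+2^jt)^{-2}dt=1$, the two $E_{p,q}$ norms are at most $C\|e\|_{\ell^q}\lesssim\|\theta_0\|_{\Bpq}$. \epf

\subsection{Proof of Theorem \ref{large}}

We estimate $\theta=\theta^n$. The constants $C$ depend on $p$ and $\alpha$. The constants $K$ may also depend on $(e_j)$ and on the choices made below, but not on $n$. Let $\epsilon$ be as in Proposition \ref{key}. Since $q<\infty$, we have $e_j\to0$ as $|j|\to\infty$. By \eqref{approx} there is $T_0>0$ such that
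\begin{equation}\label{t0}
[\theta(0)]_{2T_0}\le\epsilon .
\end{equation}
For later times we split the solution, as was done for the Navier--Stokes equations in \cite{Cal,GIP}.

\subsubsection{The low frequency part}

Let $\eta>0$ be small, and choose $J\ge1$ such that $e_j\le\eta$ for $j\le1-J$. Let $\bar\theta$ be the smooth solution with data $S_{-J}\theta(0)$, and let $\bar v=\Rp\bar\theta$. We apply Proposition \ref{key} with $T=\infty$, $s=2/p$ and the envelope $C\eta\min(1,2^{-j/2})$. This yields
\begin{equation}\label{bar}
\|\bar\theta(t)\|_{\Binf}+\|\bar v(t)\|_{BMO}\le C\eta,\qquad\|\nabla\bar\theta(t)\|_\infty\le C\eta\min(t^{-1/2},t^{-1}).
\end{equation}

\subsubsection{The remainder}

The difference $w=\theta-\bar\theta$ solves
\[
w_t+v\cdot\nabla w+\Lambda w=-\Rp w\cdot\nabla\bar\theta .
\]
Let $r=\max(p,4)$. Bernstein's inequality gives $\|w(0)\|_r\lesssim\sum_{j>-J}2^{-2j/r}e_j\le K$. By Lemma \ref{cv}, \eqref{bar} and Gronwall's lemma, $\|w(t)\|_r\le K(1+t)^{C\eta}$. We fix $\eta$ so that $C\eta\le\min(1/r,\epsilon/2)$ for all the constants $C$ above. Now write
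\begin{equation}\label{duh}
w(t)=P_{t,t/2}w(t/2)-\int_{t/2}^tP_{t,t'}(\Rp w\cdot\nabla\bar\theta)(t')\,dt',
\end{equation}
where $P$ is associated with the drift $v$. Lemma \ref{cv} gives
\[
\|w(t)\|_\infty\le Kt^{-2/r}(1+t)^{1/r}.
\]
In particular $\|v(t)\|_{BMO}\le K$ for $t\ge T_0/2$. We may therefore use the H\"older estimate of Lemma \ref{cv} in \eqref{duh}. Since $\delta+2/r<1$, it gives $\|w(t)\|_{\dot C^\delta}\le K$ for $t\ge T_0$. By \eqref{holder} and \eqref{bar} there are $0<\tau\le T_0\le T_1$, independent of $n$, such that
\begin{equation}\label{t1}
[\theta(t)]_\tau\le\epsilon\quad(t\ge T_0),\qquad[\theta(T_1)]_\infty\le\epsilon .
\end{equation}

\subsubsection{The Gevrey bound}

By \eqref{t0} and \eqref{t1}, Proposition \ref{key} applies on $[0,2T_0]$, on finitely many intervals of length $\tau$ that cover $[T_0,T_1]$, and on $[T_1,\infty)$. Hence $2^{2j/p}\|\Delta_j\theta(t)\|_p\le Ke_j$ for all $t\ge0$. Given $t$, apply the proposition once more. Start from time $0$ if $t\le2T_0$, from time $t-\tau$ if $t\ge2T_0$, and also from time $T_1$ if $t\ge T_1$. We obtain
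\begin{equation}\label{largeest}
2^{2j/p}\|\Delta_je^{\alpha\ell(t)\Lambda}\theta(t)\|_p\le Ke_j(1+2^j\ell(t))^{-2}\qquad(t\ge0).
\end{equation}
Since $\ell(t)\ge\tau t/(T_1+\tau)$, we conclude as in Section \ref{limit}. The approximations do not depend on $\alpha$, so a single limit serves for all $\alpha$. \epf

\subsection{Proof of Theorem \ref{bounded}}

We use the approximations above with $p=q=\infty$. The maximum principle gives $\|\theta^n(t)\|_\infty+\|v^n(t)\|_{BMO}\le CM$. By Lemma \ref{cv} and \eqref{holder}, $[\theta^n(t_0)]_{\lambda t_0}\le C_M\lambda^\delta$ for all $t_0,\lambda>0$. Fix $\lambda=\lambda(M)$ so small that Proposition \ref{key}, with the exponent $\frac12$, applies on $[t_0,(1+\lambda)t_0]$. Take $e_j=CM$, $t=(1+\lambda)t_0$ and $\alpha=\lambda/(2+2\lambda)$. Then
\[
\|\Delta_je^{\alpha t\Lambda}\theta^n(t)\|_\infty\le CM(1+2^j\alpha t)^{-2}.
\]
For the solution given by Lemma \ref{compact}, Lemma \ref{mult}(1) yields
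\[
\|e^{\alpha t\Lambda}\theta(t)-\theta(t)\|_\infty\le CM\sum_j\min(1,2^j\alpha t)(1+2^j\alpha t)^{-2}\le CM .
\]
Since $\|\theta(t)\|_\infty\le CM$, the theorem follows. \epf

\section{The radius: Proof of Theorem \ref{lower} and Theorem \ref{exact}}

In this section all functions of $x$ are real. We put $|f|_k=\int\la\zeta\ra^k|\hat f|\,d\zeta$, so that $|f|_k\lesssim\|f\|_{H^{k+2}}$. We say that an operator has the \emph{kernel} $k$ if it acts on the Fourier side by $\hat f\mapsto\int k(\xi,\eta)\hat f(\eta)d\eta$. We always write
\[
\zeta=\xi-\eta,\qquad d=|\xi|-|\eta|,\qquad\text{so that }|d|\le|\zeta| .
\]
If $|k|\le\phi(\zeta)$, the operator has norm at most $\|\phi\|_1$ on $L^2$. If $|k|\le|\xi|^{1/2}\phi(\zeta)|\eta|^{1/2}$, its bilinear form is bounded by $\|\phi\|_1\|\Lambda^{1/2}f\|_2\|\Lambda^{1/2}g\|_2$. Since $v$ is divergence free,
\begin{equation}\label{div}
\hat v(\zeta)\cdot\eta=\hat v(\zeta)\cdot\xi,\qquad|\hat v(\zeta)\cdot\eta|\le|\xi|^{1/2}|\hat\theta(\zeta)||\eta|^{1/2}.
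\end{equation}

The strain enters through the following identity.

\begin{lemma}\label{strain}
Let $\Gamma=[\Lambda,v_0\cdot\nabla]$, $f\in H^\infty$ and $h=\nabla\Lambda^{-1/2}f$. Then
\[
\Big|\la\Gamma f,f\ra-\int h\cdot\nabla v_0\,h\,dx\Big|\lesssim|\theta_0|_2\|f\|_2^2 .
\]
In particular, $\la\Gamma f,f\ra\ge-\sigma\|\Lambda^{1/2}f\|_2^2-C|\theta_0|_2\|f\|_2^2$.
\end{lemma}

\pf The two quadratic forms have the kernels $i(\hat v_0(\zeta)\cdot\eta)\,d$ and $i(\hat v_0(\zeta)\cdot\eta)(\zeta\cdot\xi)|\xi|^{-1/2}|\eta|^{-1/2}$. If $|\eta|\le2|\zeta|$, both are $O(|\zeta|^2|\hat v_0(\zeta)|)$. If $|\eta|>2|\zeta|$, then both $d$ and $(\zeta\cdot\xi)|\xi|^{-1/2}|\eta|^{-1/2}$ equal $\zeta\cdot\xi/|\xi|+O(|\zeta|^2/|\eta|)$. So the difference of the kernels is always $O(|\zeta|^2|\hat v_0(\zeta)|)$. The symmetric part of $\nabla v_0$ has trace zero, so its eigenvalues lie in $[-\sigma,\sigma]$. \epf

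Let $r=r(t)\ge0$ and $F=e^{r\Lambda}\theta$. We decompose
\[
e^{\pm r\Lambda}(v\cdot\nabla)e^{\mp r\Lambda}=B\pm A,
\]
where $A$ has the kernel $i(\hat v(\zeta)\cdot\eta)\sinh(rd)$ and $B$ has the kernel $i(\hat v(\zeta)\cdot\eta)\cosh(rd)$. By \eqref{div}, $A$ is symmetric and $B$ is skew-symmetric. The equation becomes $F_t+(1-r')\Lambda F+(A+B)F=0$. With $J=\la D\ra^6$, the kernel of $[J,A+B]$ is bounded by $C(\la\zeta\ra^5+\la\eta\ra^5)|\zeta||\hat F(\zeta)||\eta|$. Hence
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|JF\|_2^2+(1-r')\|\Lambda^{1/2}JF\|_2^2+\la AJF,JF\ra\le C\|JF\|_2^3 .
\end{equation}
We apply \eqref{energy} to the Galerkin approximations of \eqref{qg}, obtained by projecting on $|\xi|\le n$. For these the computation is legitimate. They converge to $\theta$ in $L^2$, and the resulting bounds on $F$ pass to the limit.

Our first application is the classical argument with a shrinking radius; compare \cite{LO}.

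\begin{lemma}\label{lsc}
For every $t_0\ge0$, $\rho(t_0)\le\liminf_{t\downarrow t_0}\rho(t)$.
\end{lemma}

\pf Let $0<R<\rho(t_0)$ and $r=R-\lambda(t-t_0)$, so that $F(t_0)\in H^6$. By \eqref{div}, $|\la Af,f\ra|\le|F|_0\|\Lambda^{1/2}f\|_2^2$. If $\lambda$ is large, the second term in \eqref{energy} dominates the third as long as $\|JF\|_2\le\|JF(t_0)\|_2+1$. So this bound persists for a positive time, during which $\rho(t)\ge R-\lambda(t-t_0)$. \epf

\subsection{Lower bounds: Proof of Theorem \ref{lower}}\label{seclower}

The constants depend only on $M$. With $K$ to be chosen, fix $T\le1$ and set
\begin{equation}\label{rdef}
\beta=\sigma+KT,\qquad r(t)=t-\tfrac12\beta t^2\qquad(0\le t\le T).
\end{equation}
We require $KT\le1$ and $(\sigma+1)T\le1$. Then $0\le r\le t$ and $1-r'=\beta t$.

As long as $\|F\|_{H^6}\le2M$, the equation gives $|v_t|_1\le C$. Hence $|v(t)-v_0|_1\le CT$; for the Galerkin approximations this holds when $n$ is large. Moreover,
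\[
|t^{-1}\sinh(rd)-d|\le t^2|\zeta|^3e^{r|\zeta|}+(\sigma+1)t|\zeta| .
\]
We compare the kernels of $t^{-1}A$ and $\Gamma$ by means of \eqref{div}. This gives
\begin{equation}\label{compare}
|\la(t^{-1}A-\Gamma)f,f\ra|\le C_1T\|\Lambda^{1/2}f\|_2^2,
\end{equation}
where $C_1$ does not depend on $K$. We choose $K=C_1+1$. By Lemma \ref{strain} there is $C_2$ such that
\begin{equation}\label{coercive}
\cH(t):=\beta\Lambda+t^{-1}A(t)+C_2\qquad\text{satisfies}\qquad\la\cH f,f\ra\ge T\|f\|_{H^{1/2}}^2 .
\end{equation}
Since $(1-r')\Lambda+A=t(\cH-C_2)$, inequality \eqref{energy} gives $\frac d{dt}\|F\|_{H^6}^2\le C$. By continuity there is $T_*=T_*(M)$ such that, for $T\le T_*$,
\begin{equation}\label{Fbound}
\|e^{r(t)\Lambda}\theta(t)\|_{H^6}\le2M\qquad(0\le t\le T).
\end{equation}
Consequently \eqref{compare} and \eqref{coercive} hold on $(0,T]$ for the solution itself, and
\[
\rho(T)\ge r(T)=T-\tfrac12\sigma T^2-\tfrac12KT^3 .
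\]

For large times, use \eqref{largeest} with $p=2$ and $q=1$. Since $\theta(t)\in L^2$, it shows that $\rho(t)\ge\alpha(t-T_1)$, where $\alpha<1$ is arbitrary and $T_1$ depends on $\alpha$ and $\theta_0$. \epf

The same case of \eqref{largeest} gives a fact that we shall need below:
\begin{equation}\label{kappa}
\kappa(t):=\int|\zeta||\hat\theta(t,\zeta)|\,d\zeta\lesssim\|\theta(t)\|_{\dot B^2_{2,1}}\in L^1(0,\infty).
\end{equation}

\subsection{Upper bounds: Proof of Theorem \ref{exact}}

Assume first that $\theta_0\in H^\infty$, and fix $T>0$. Put $\cE w=\Rp w\cdot\nabla\theta$. The linearized equation and its adjoint are
\begin{equation}\label{lin}
w_t+v\cdot\nabla w+\cE w+\Lambda w=0,\qquad g_t+v\cdot\nabla g-\cE^*g-\Lambda g=0 .
\end{equation}
The first is well posed in $H^\infty$ forward in time, the second backward in time, and $\la w,g\ra$ is constant.

Choose $x_0$ and a unit vector $\omega$ with $\omega\cdot\nabla v_0(x_0)\,\omega=-\sigma$. Let $\varphi$ be a real Schwartz function with $\|\varphi\|_2=1$ and with spectrum in the unit ball. For integers $N\ge4$ define
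\[
\psi_N(x)=\sqrt{2N}\,\varphi\big(\sqrt N(x-x_0)\big)\cos\big(N\omega\cdot(x-x_0)\big).
\]
Then $\|\psi_N\|_2=1$, and the spectrum of $\psi_N$ lies in the two balls $|\xi\mp N\omega|\le\sqrt N$. As $N\to\infty$, for each fixed $a\in\R$,
\begin{equation}\label{packet}
\la\Lambda\psi_N,\psi_N\ra=N+o(N),\quad\la\Gamma\psi_N,\psi_N\ra=-\sigma N+o(N),\quad\|e^{a\Lambda}\psi_N\|_{L^1\cap L^2}\le e^{aN+o(N)} .
\end{equation}
For the second relation, let $\tilde\psi_N$ be defined with the sine in place of the cosine. Then $N^{-1/2}\nabla\Lambda^{-1/2}\psi_N+\omega\tilde\psi_N\to0$ in $L^2$, and $\tilde\psi_N^2$ tends to the Dirac mass at $x_0$. So Lemma \ref{strain} applies. For the third relation, rescale the two balls to unit size. Each derivative of $e^{a(|\xi|-N)}$ is then $O(e^{C\sqrt N})$.

\subsubsection{Lower bounds for the adjoint equation}

Given $r_0\ge0$, let $g_N=g(0)$, where $g$ solves the adjoint equation with $g(T)=e^{r_0\Lambda}\psi_N$. We call a pair $(r_0,\mu)$ \emph{admissible} if, as $N\to\infty$,
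\begin{equation}\label{adm}
\|g_N\|_2\ge e^{-\mu N-o(N)},\qquad\|g_N\|_{H^{1/2}}^2=O(N)\|g_N\|_2^2 .
\end{equation}

\begin{lemma}\label{adjoint}
(1) If $\|\theta_0\|_{H^6}<M$ and $T\le T_*$, then $(r(T),CT^3)$ is admissible. Here $r$ is given by \eqref{rdef} and $C=C(M)$.

(2) For every $T>0$ the pair $(0,U(T))$ is admissible, where $U(T)=\int_0^T\exp\big(\int_t^T\kappa\big)\,dt$.
\end{lemma}

\pf We use Dirichlet quotients, as in the backward uniqueness arguments of \cite{AN,BT}.

(1) The function $G=e^{-r\Lambda}g$ is smooth, and $G(T)=\psi_N$, $G(0)=g_N$. It solves
\[
G_t=t\cH G-BG+\cE_1G,\qquad\cE_1=e^{-r\Lambda}\cE^*e^{r\Lambda}-C_2t .
\]
The kernel of $e^{-r\Lambda}\cE^*e^{r\Lambda}$ is bounded by $|\zeta||\hat F(\zeta)|$. By \eqref{Fbound}, $\cE_1$ is bounded on $L^2$ and on $H^{1/2}$.

We claim that the forms of $\cH$, of its time derivative $\cH'$, and of $[\cH,B]$ are bounded on $H^{1/2}$ by $C(M)$. For the first two, write
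\[
t^{-1}\sinh(rd)=(1-\tfrac12\beta t)\,d\int_0^1\cosh(urd)\,du .
\]
This function and its time derivative are $O(\la\zeta\ra^2e^{r|\zeta|})$. The equation gives $|e^{r\Lambda}v_t|_2\lesssim|F|_3+|F|_3^2\le C$. The two bounds now follow from \eqref{div}.

The commutator $[\Lambda,B]$ is bounded in the same way, since its kernel is $d$ times that of $B$. It remains to consider $[t^{-1}A,B]$. Write the kernels of $t^{-1}A$ and $B$ as $a(\zeta,\eta)$ and $b(\zeta,\eta)$. For fixed $\zeta$ we have $|\nabla_\eta d|\le2|\zeta|/|\eta|$. Thus $a$ and $b$ vanish at $\eta=0$ and are Lipschitz in $\eta$ with constant $\phi(\zeta)=C\la\zeta\ra|\hat F(\zeta)|$. The kernel of the commutator is the integral over $\zeta_1+\zeta_2=\zeta$ of
\[
a(\zeta_1,\eta+\zeta_2)\,b(\zeta_2,\eta)-b(\zeta_2,\eta+\zeta_1)\,a(\zeta_1,\eta).
\]
In absolute value this is at most
\[
\phi(\zeta_1)\phi(\zeta_2)(|\zeta_1|+|\zeta_2|)|\eta|\lesssim\la\xi\ra^{1/2}\la\eta\ra^{1/2}\prod_{i=1,2}\la\zeta_i\ra^2\phi(\zeta_i).
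\]
So the form is bounded by $C|F|_3^2$, and the claim is proved.

Let $Q=\la\cH G,G\ra/\|G\|_2^2$ on the largest interval $(t_1,T]\subset(0,T]$ on which $G\ne0$. Since $\cH$ is symmetric and $B$ is skew-symmetric,
\begin{equation}\label{quot}
\|G\|_2^2\,Q'=2t\|(\cH-Q)G\|_2^2+\la(\cH'-[\cH,B])G,G\ra+2\la(\cH-Q)G,\cE_1G\ra .
\end{equation}
By the claim, the right side is at least $-C\|G\|_{H^{1/2}}^2$. Then \eqref{coercive} gives $Q'\ge-CQ/T$, and so $Q(t)\le e^CQ(T)$. At the final time the strain cancels the main part of $\beta$. Indeed, by \eqref{compare} and \eqref{packet},
\[
Q(T)\le(\beta-\sigma+C_1T)N+o(N)\le CTN
\]
for large $N$. Therefore
\[
\frac d{dt}\log\|G\|_2\le tQ+C\le CT^2N+C .
\]
It follows that $t_1=0$ and $\|G(0)\|_2\ge e^{-CT^3N-C}$. Finally, \eqref{coercive} gives $\|G\|^2_{H^{1/2}}\le T^{-1}Q\|G\|_2^2\le CN\|G\|_2^2$, and we let $t\to0$.

(2) Now let $Q=\la\Lambda g,g\ra/\|g\|_2^2$. The operator $\cE$ has norm at most $\kappa$ on $L^2$. By \eqref{div}, $|\la[\Lambda,v\cdot\nabla]g,g\ra|\le\kappa\|\Lambda^{1/2}g\|_2^2$. As in \eqref{quot},
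\[
\|g\|_2^2\,Q'=2\|(\Lambda-Q)g\|_2^2-\la[\Lambda,v\cdot\nabla]g,g\ra+2\la(\Lambda-Q)g,\cE^*g\ra\ge-(\kappa Q+\tfrac12\kappa^2)\|g\|_2^2 .
\]
Hence $Q(t)\le(N+o(N))\exp\int_t^T\kappa$. Since $\frac d{dt}\log\|g\|_2\le Q+\kappa$, both parts of \eqref{adm} follow. \epf

\subsubsection{From the linearized to the nonlinear equation}

For $T,R>0$ and $n\in\mathbb N$ let
\[
Z(T,R,n)=\big\{\theta_0\in H^m:\ \|\Delta_je^{R\Lambda}\theta(T)\|_\infty\le n\ \text{ for all }j\big\}.
\]
This set is closed, because $\theta(T)\in L^2$ depends continuously on $\theta_0$.

\begin{lemma}\label{interior}
Let $\theta_0\in H^\infty$ be an interior point of $Z(T,R,n)$, and let $(r_0,\mu)$ be admissible for $\theta_0$ and $T$. Then $R\le r_0+\mu$.
\end{lemma}

\pf Fix $w_0\in H^\infty$. Let $\theta^\lambda$ be the solution with data $\theta_0+\lambda w_0$, and put
\[
f_N(\lambda)=e^{-r_0N}\la\theta^\lambda(T),e^{r_0\Lambda}\psi_N\ra .
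\]
By \eqref{lin}, $f_N'(0)=e^{-r_0N}\la w_0,g_N\ra$. On some interval $|\lambda|\le\lambda_0$ the data lie in $Z(T,R,n)$. Only boundedly many blocks meet the spectrum of $\psi_N$. So \eqref{packet} gives, on this interval and for each fixed $k$,
\[
|f_N|\le Cn\,e^{-r_0N}\|e^{(r_0-R)\Lambda}\psi_N\|_1\le e^{-RN+o(N)},\qquad|f_N^{(k)}|\le e^{o(N)} .
\]
The second bound uses the smoothness of $\lambda\mapsto\theta^\lambda(T)\in L^2$. Taylor's formula and the equivalence of norms on polynomials of degree less than $k$ give, for $k\ge2$,
\[
|f_N'(0)|\le C_k\big(h^{-1}\sup|f_N|+h^{k-1}\sup|f_N^{(k)}|\big),\qquad0<h\le\lambda_0 .
\]
With $h=e^{-RN/k}$ we get $|f_N'(0)|\le e^{-(1-1/k)RN+o(N)}$. Since $k$ is arbitrary, for each $R'<R$ we have
\[
\sup_Ne^{(R'-r_0)N}|\la w_0,g_N\ra|<\infty\qquad\text{for every }w_0\in H^\infty .
\]
By the Banach--Steinhaus theorem in $H^\infty$, there is $l$ such that $\|g_N\|_{H^{-l}}\le Ce^{(r_0-R')N}$. Interpolation gives $\|g_N\|_2^{2l+1}\le\|g_N\|_{H^{-l}}\|g_N\|_{H^{1/2}}^{2l}$. Together with \eqref{adm}, this yields
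\[
e^{-\mu N-o(N)}\le\|g_N\|_2\le CN^le^{(r_0-R')N}.
\]
Hence $R'\le r_0+\mu$. \epf

\subsubsection{The generic set}

Let $\mathcal G$ be the complement in $H^m$ of the union of the boundaries of the sets $Z(T,R,n)$, taken over rational $T,R>0$ and $n\in\mathbb N$. The boundary of a closed set is closed and nowhere dense. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$.

Let $\theta_0\in\mathcal G$ with $\|\theta_0\|_{H^6}<M$. Suppose that $T$ and $R$ are rational and that $\|e^{R\Lambda}\theta(T)\|_{\Binf}<\infty$. Then $\theta_0$ lies in some $Z(T,R,n)$, and therefore in its interior. So $\theta_0$ is a limit of interior points that belong to $H^\infty$. We apply Lemmas \ref{adjoint} and \ref{interior} to these points. Since $\sigma$ and $U(T)$ depend continuously on the data, we obtain
\begin{equation}\label{upper}
R\le U(T),\qquad\text{and}\qquad R\le T-\tfrac12\sigma T^2+CT^3\quad\text{if }T\le T_* .
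\end{equation}

If $R<\rho(T)$, then $e^{R\Lambda}\theta(T)\in H^2\subset\Binf$. Hence \eqref{upper} holds with $\rho(T)$ in place of $R$, for rational $T$. The right sides are continuous in $T$, so Lemma \ref{lsc} gives
\[
\rho(t)\le U(t)\quad(t>0),\qquad\rho(t)\le t-\tfrac12\sigma t^2+Ct^3\quad(0<t<T_*).
\]
By \eqref{kappa}, $U(t)/t\to1$ as $t\to\infty$. Together with Theorem \ref{lower}, this proves both asymptotic formulas.

Finally, $\theta_0\ne0$ because $\rho$ is finite, and so $\sigma>0$. Thus $R=T$ violates \eqref{upper} for small $T$. This means that $\|e^{T\Lambda}\theta(T)\|_{\Binf}=\infty$ for all small rational $T$. Each block of $e^{t\Lambda}\theta(t)$ is continuous in $t$ with values in $L^\infty$, so \eqref{fail} follows. \epf

\end{document}
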